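\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\one}{{\bf 1}}
\newcommand{\lnk}{\ln_{\{\kappa\}}}
\newcommand{\expk}{\exp_{\{\kappa\}}}
\newcommand{\kB}{k_{B}}

\begin{document}
\title{Uniqueness of the $\kappa$-entropy \\ without the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [Phys. Rev. E {\bf 66}, 056125 (2002)] Kaniadakis singled out the entropy
$S_\kappa=-\kB\sum_i n_i\lnk n_i$, with
$\lnk x=(x^\kappa-x^{-\kappa})/2\kappa$, by two requirements, now called
scaling and self-duality. That characterization and its later refinements
assume that the entropy has trace form, so that the unknown is a function of
one variable.

Here we remove this assumption. The generalized logarithm may depend in any
continuous way on the whole distribution, which may be discrete, continuous or
a density matrix. No permutation symmetry or unitary invariance is postulated,
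and self-duality is required only of mean values. We prove that $S_\kappa$,
including its Boltzmann limit, is still the only normalized concave solution.
The main step shows that a logarithm which derives from a variational
principle and is self-dual in the mean must be local. It is proved by turning
self-duality into the wave equation in an auxiliary Minkowski space. We also
treat violations of the two requirements. For $0<\kappa<1$, a variational
logarithm with a scaling error $\varepsilon$ and any bounded self-duality
error lies within $\varepsilon/(1-\sqrt{1-\kappa^2})$ of an exact solution.
This bound is optimal and independent of the number of states. No such bound
exists at $\kappa=0$.
\end{abstract}

\maketitle

\section{Introduction}

The $\kappa$-statistics of refs. \cite{K01,K02} is built on the mutually
inverse functions
\begin{eqnarray}
\lnk x&=&\frac{x^{\kappa}-x^{-\kappa}}{2\kappa}\ , \label{lnk}\\
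\expk x&=&\big(\sqrt{1+\kappa^2x^2}+\kappa x\big)^{1/\kappa}\ .
\end{eqnarray}
The central result of ref. \cite{K02} is a uniqueness statement. One considers
the entropies of trace form
\begin{equation}
S=-\kB\sum_i n_i\,\Lambda(n_i)\ , \label{trace}
\end{equation}
and imposes on the function $\Lambda$, normalized by $\Lambda'(1)=1$, the
conditions
\begin{equation}
\frac{d}{dx}\big[x\Lambda(x)\big]=\lambda\,\Lambda(x/\alpha)\ ,\quad
\Lambda(1/x)=-\Lambda(x)\ . \label{old}
\end{equation}
The first (scaling) says that the maximum entropy distribution is obtained by
inverting $\Lambda$ itself. The second is self-duality. The outcome is
$\Lambda=\lnk$ with $0\leq\kappa<1$ and
\begin{equation}
\lambda=\sqrt{1-\kappa^2}\ ,\qquad
\alpha=\left(\frac{1-\kappa}{1+\kappa}\right)^{1/2\kappa}. \label{const}
\end{equation}
Throughout, expressions at $\kappa=0$ are understood as limits.

The scaling equation was later studied on its own. Its analytic
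non-oscillating solutions give a two-parameter family of logarithms
\cite{KLS}, and an additive constant enlarges this to three parameters
\cite{K05,K09}. In both families self-duality selects $\lnk$. The most recent
formulation known to us \cite{K24} obtains $S_\kappa$ from continuity,
maximality, expansibility, self-duality and scaling. All these works start
from Eq. (\ref{trace}). The uniqueness theorems based on composability
\cite{ET,BB} likewise concern trace forms or functions of them.

This leaves three questions. The first is whether $S_\kappa$ remains unique
when Eq. (\ref{trace}) is given up. That equation states that the contribution
of a level ignores the occupation of every other level, which is a strong
hypothesis for correlated systems. Sum forms can be derived from postulates on
the subdivision of a system \cite{KHI,SJ}, but Eq. (\ref{old}) contains no
postulate of this kind.

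The second concerns quantum systems. One can insert a density matrix in the
classical formula, but this presupposes unitary invariance. Do scaling and
self-duality force that choice?

The third concerns robustness. If the two conditions hold only approximately,
must the entropy be close to $S_\kappa$?

We answer the three questions below. The trace form and the unitary invariance
both turn out to be consequences of the other assumptions, and the
characterization is stable precisely when $\kappa\neq0$. We also replace one
step of the original argument. In Sect. IV of ref. \cite{K02} an identity
established for one fixed value of a shift is differentiated with respect to
that shift. Our proof does not need this operation.

Sect. II collects the mathematical tools and Sect. III states the axioms. In
Sect. IV we derive the trace form, in Sect. V we prove the uniqueness theorem,
and in Sect. VI its stability. Sect. VII discusses the meaning and the
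necessity of the hypotheses, and Sect. VIII concludes.

\section{Mathematical tools}

\subsection{Observables and distributions}

We treat three kinds of system together. The space ${\cal A}$ of observables
and the trace are

\noindent (a) the real vectors with $W$ components, multiplied componentwise,
with $\Tr A=\sum_iA_i$;

\noindent (b) the real continuous functions on a closed ball of momentum
space, of arbitrary radius, with $\Tr A=\int d^3p\,A(p)$;

\noindent (c) the Hermitian $W\times W$ matrices, with the usual trace.

We call (a) and (b) classical, and in case (b) the index $i$ stands for the
point $p$. The norm $\|A\|$ is the largest modulus of a value or eigenvalue of
$A$. If $\Tr(hA)=0$ for all $h\in{\cal A}$, then $A=0$.

A distribution is a strictly positive $n\in{\cal A}$, not necessarily
normalized. The distributions form an open convex cone $\Omega$, and
$|\Tr(nA)|\leq\|A\|\,\Tr n$. Functions of $n$, such as $1/n$, act on its
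values or eigenvalues. The unit of ${\cal A}$ is $\one$, and the distributions
$s\one$ with $s>0$ are called uniform.

\subsection{Variational maps}

The gradient $\nabla\Phi[n]\in{\cal A}$ of a functional $\Phi$ on $\Omega$ is
defined by
\begin{equation}
\frac{d}{d\tau}\Phi[n+\tau h]\Big|_{\tau=0}=\Tr\big(h\,\nabla\Phi[n]\big)\ ,
\quad h\in{\cal A}\ .
\end{equation}
We call a map $G:\Omega\to{\cal A}$ {\it variational} if it is continuous and
$G=\nabla\Phi$ for some $\Phi$. The potential $\Phi$ is then of class $C^1$.
For example, if $f$ is a continuous real function, $n\mapsto f(n)$ is
variational, with potential $\Tr F(n)$, $F'=f$.

{\it Proposition 1:} Let $\Lambda$ be variational and suppose that
$I[n]=\Tr(n\Lambda[n])$ has a continuous gradient. Then
\begin{equation}
\frac{d}{ds}\big(s\,\Lambda[sn]\big)=\nabla I[sn]\ ,\qquad s>0\ . \label{ray0}
\end{equation}

{\it Proof:} If $\Lambda=\nabla\Phi$, then
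$\Phi[sn]-\Phi[n]=\int_1^sI[\sigma n]\,d\sigma/\sigma$. The gradient of this
identity with respect to $n$ is
$s\Lambda[sn]-\Lambda[n]=\int_1^s\nabla I[\sigma n]\,d\sigma$.

{\it Proposition 2:} The bounded variational maps form a Banach space
${\cal B}$ with the norm $\sup_n\|G[n]\|$. If $G\in{\cal B}$ and $\sigma>0$,
the maps $n\mapsto G[\sigma n]$ and $n\mapsto\int_0^1G[sn]\,ds$ belong to
${\cal B}$, and their norms do not exceed that of $G$.

{\it Proof:} Since $\Omega$ is convex, a continuous $G$ is variational if and
only if $\oint\Tr(G[n]\,dn)=0$ on every triangle in $\Omega$. This condition
and continuity are preserved by uniform limits and by rescaling. By dominated
convergence they are also preserved by the integration over $s$. The norm
bounds are immediate.

\subsection{Weighted $\kappa$-logarithms}

Let $\kappa^2<1$. We allow $\kappa=i\nu$ to be imaginary, in which case
$\lnk x=\sin(\nu\ln x)/\nu$. For $Z\in{\cal A}$ define
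\begin{equation}
\Lambda_Z[n]=\nabla\,\Tr\big(Z\phi(n)\big)\ ,\quad
\phi(x)=\int_0^x\lnk s\,ds\ . \label{LZ}
\end{equation}
In the classical cases $\Lambda_Z[n]=Z\lnk n$. In case (c) the map $\Lambda_Z$
is smooth because $\phi$ is analytic on $(0,\infty)$. In all cases
$\Lambda_{\one}[n]=\lnk n$.

{\it Proposition 3:} We have $\Lambda_Z[s\one]=Z\lnk s$ and
\begin{equation}
\Tr(n\Lambda_Z[n])=\Tr(Zn\lnk n)=-\Tr(n\Lambda_Z[1/n])\ . \label{IZ}
\end{equation}

{\it Proof:} If $h$ commutes with $m\in\Omega$, the derivative of
$\phi(m+\tau h)$ at $\tau=0$ is $h\lnk m$. Hence
$\Tr(h\Lambda_Z[m])=\Tr(Zh\lnk m)$. Take first $m=s\one$ with $h$ arbitrary,
and then $m=n^{\pm1}$ with $h=n$.

\subsection{Axially symmetric waves}

Let $C=\{(t,{\bf x}):|{\bf x}|<t\}$ be the forward light cone in $3+1$
dimensions, let $\Box=\partial_t^2-\partial_1^2-\partial_2^2-\partial_3^2$,
and call the set $x_1=x_2=0$ the axis. The next proposition combines two
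classical devices, the mean value theorem of \'Asgeirsson \cite{ASG} and the
moment argument of Courant and Hilbert for spherical means \cite{CH}. We give
the proof because we need it for solutions that are merely continuous.

{\it Proposition 4:} Let $\psi$ be continuous on $C$, invariant under
rotations of the $(x_1,x_2)$ plane, and zero on the axis. If $\Box\psi=0$ off
the axis in the sense of distributions, then $\psi=0$ on $C$.

{\it Proof:} (i) The equation holds also across the axis. Let $\chi$ be a
smooth function on the plane, equal to $0$ in the unit disc and to $1$ outside
the disc of radius $2$. Put $\chi_\tau=\chi(x_1/\tau,x_2/\tau)$. For a test
function $\varphi$ on $C$,
\begin{equation}
0=\int\psi\,\Box(\chi_\tau\varphi)
=\int\psi\,\chi_\tau\Box\varphi+\int\psi\,g_\tau\ ,
\end{equation}
where $g_\tau$ collects the terms with derivatives of $\chi_\tau$. It is
$O(\tau^{-2})$ and is supported in a set of volume $O(\tau^2)$, on which
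$\sup|\psi|\to0$ as $\tau\to0$. Therefore $\int\psi\,\Box\varphi=0$.

(ii) Let $M(t,R)$ be the mean of $\psi(t,\cdot)$ on the sphere of radius $R$
and center ${\bf q}=(0,0,q)$. If $R+|q|<t$, the double cone
$|t'-t|+|{\bf x}-{\bf q}|\leq R$ is a compact subset of $C$. For a smooth
solution, $RM$ obeys the one-dimensional wave equation in $(t,R)$. At $R=0$ it
vanishes and its $R$-derivative is $\psi(t,{\bf q})$. The formula of
d'Alembert then gives
\begin{equation}
R\,M(t,R)=\frac12\int_{t-R}^{t+R}\psi(t',{\bf q})\,dt'\ .
\end{equation}
By mollification this identity extends to continuous solutions. For our $\psi$
the right side is zero, so $M(t,R)=0$ whenever $R+|q|<t$.

(iii) Fix $t$ and $0<R_0<t$, and let $f$ be a smooth function on the real line
which vanishes on $[R_0^2,\infty)$. The function $f(|{\bf x}|^2-2qx_3)$ is
radial about ${\bf q}$ and vanishes for $|{\bf x}-{\bf q}|^2\geq R_0^2+q^2$.
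For small $|q|$, step (ii) therefore gives
\begin{equation}
\int d^3x\ \psi(t,{\bf x})\,f(|{\bf x}|^2-2qx_3)=0\ .
\end{equation}
Differentiating $k$ times at $q=0$ we find
\begin{equation}
\int d^3x\ \psi(t,{\bf x})\,x_3^k\,f^{(k)}(|{\bf x}|^2)=0\ .
\end{equation}
Every admissible $f$ is the $k$-th derivative of another admissible function.
Hence $\psi\,x_3^k$ has zero integral on each sphere $|{\bf x}|=R<R_0$, for
all $k\geq0$. On such a sphere $\psi$ depends only on $x_3$, and the area
element is $2\pi R\,dx_3$. By the Weierstrass approximation theorem $\psi=0$
there. Since $t$ and $R_0<t$ are arbitrary, the proof is complete.

\section{The maximum entropy principle and self-duality}

By a {\it generalized logarithm} we mean any continuous map
$\Lambda:\Omega\to{\cal A}$. Its value at one level may depend on the
occupations of all the others, and in case (c) $\Lambda[n]$ need not commute
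with $n$. The information content and the entropy are
\begin{equation}
I[n]=\Tr\big(n\,\Lambda[n]\big)\ ,\qquad S[n]=-\kB I[n]\ . \label{S}
\end{equation}
For $\Tr n=1$, $I$ is the ordinary mean value of $\Lambda$.

The Jaynes principle \cite{JAY} asks that $S-\Tr(nE)/T+\mu\,\Tr n/T$ be
stationary, that is,
\begin{equation}
\nabla I[n]=-\frac{E-\mu}{\kB T}\ . \label{maxent}
\end{equation}
Following ref. \cite{K02}, we require that this be the equation
$\Lambda[n/\alpha]=-(E-\mu)/\lambda\kB T$, whatever the energy $E$. This is
the first of our three axioms.

\smallskip
\noindent {\bf (A1)} {\it Scaling.} There are constants $\alpha,\lambda>0$
such that
\begin{equation}
\nabla I[n]=\lambda\,\Lambda[n/\alpha]\ ,\qquad n\in\Omega\ . \label{A1}
\end{equation}

\noindent {\bf (A2)} {\it Self-duality in the mean.}
\begin{equation}
\Tr\big(n\,\Lambda[1/n]\big)=-\Tr\big(n\,\Lambda[n]\big)\ ,\qquad
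n\in\Omega\ . \label{A2}
\end{equation}

\noindent {\bf (A3)} {\it Normalization.}
$\ \frac{d}{ds}\Lambda[s\one]\big|_{s=1}=\one$.
\smallskip

Axiom (A2) says that the entropy is also the mean of the surprise
$\Lambda[1/n]$, which is how self-duality is introduced in ref. \cite{K24}.
For a trace form it is equivalent to the second of Eqs. (\ref{old}). For a
general map it is only one scalar condition for each $n$, however many levels
there are.

The representation (\ref{S}) is not a hidden restriction on the form of the
entropy. Given any functional $I$ with a continuous gradient, we may define
$\Lambda[n]=\nabla I[\alpha n]/\lambda$. Eqs. (\ref{S}), (\ref{A1}) and
(\ref{A2}) then amount to the two scalar identities
\begin{equation}
\Tr\big(n\nabla I[\alpha n]\big)=\lambda I[n]
=-\Tr\big(n\nabla I[\alpha/n]\big)\ . \label{scalar}
\end{equation}
Our task is to find all the functionals which obey them.

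\section{The origin of the trace form}

This section does not use the scaling axiom. We write
\begin{equation}
\ell(s)=\Lambda[s\one]\in{\cal A}
\end{equation}
for the logarithm of a uniform distribution.

{\it Proposition 5:} If $\Lambda$ is continuous and obeys (A2), then
$\ell(1/s)=-\ell(s)$.

{\it Proof:} Put $D[n]=\Lambda[n]+\Lambda[1/n]$. Axiom (A2) at $n$ and at
$1/n$ gives $\Tr(nD[n])=\Tr(n^{-1}D[n])=0$. For $n=se^{\tau h}$ these
relations imply
\begin{equation}
\Tr\Big(\frac{\sinh\tau h}{\tau}\,D[se^{\tau h}]\Big)=0\ .
\end{equation}
Letting $\tau\to0$ we obtain $\Tr(hD[s\one])=0$ for every $h$.

{\it Theorem 1:} Let $\Lambda$ be variational and obey (A2).

\noindent 1) For every distribution $n$ and every level $i$,
\begin{equation}
\Lambda[n]_i=\ell(n_i)_i\ . \label{local}
\end{equation}
In case (c) the index denotes the diagonal element in any orthonormal
eigenbasis of $n$.

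\noindent 2) Two such maps which agree on the uniform distributions agree
everywhere.

\noindent 3) If $\ell(s)=f(s)\one$ for a real function $f$, then
$\Lambda[n]=f(n)$ and $S=-\kB\Tr(nf(n))$.

{\it Proof:} We first consider the classical cases.

{\it Reduction.} The right side of Eq. (\ref{local}) defines a variational
map, whose potential is the sum, or integral, over $i$ of
$\int_1^{n_i}\ell(s)_i\,ds$. In case (b) we use here that $\ell(s)_i$ is
jointly continuous in $s$ and $i$. This map obeys (A2) by Proposition 5, and
it agrees with $\Lambda$ on the uniform distributions. The hypotheses are
linear in $\Lambda$, so we may subtract it. We can thus assume
\begin{equation}
\Lambda=\nabla\Phi\ ,\qquad\Lambda[s\one]=0\ ,\qquad\Phi[s\one]=0
\label{zero}
\end{equation}
for all $s>0$, and we must show that $\Phi=0$.

{\it A three-parameter family.} Fix an observable $\xi\geq0$. For real
$a,b>0$ and $\zeta<ab$ set
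\begin{equation}
w=\frac{1}{b+\xi}\ ,\qquad y=a-\zeta w\ .
\end{equation}
Since $0<w\leq1/b$, we have $y\in\Omega$. The functions
\begin{equation}
U(a,b,\zeta)=\Phi[y^{1/2}]\ ,\qquad V(a,b,\zeta)=\Phi[y^{-1/2}]
\end{equation}
are of class $C^1$, with
\begin{eqnarray}
dU&=&\tfrac12\,\Tr\big(y^{-1/2}\Lambda[y^{1/2}]\,dy\big)\ , \label{dU}\\
dV&=&-\tfrac12\,\Tr\big(y^{-3/2}\Lambda[y^{-1/2}]\,dy\big)\ . \label{dV}
\end{eqnarray}
We have $\partial_ay=\one$, $\partial_\zeta y=-w$ and
$\partial_by=\zeta w^2$. Consequently the operators
\begin{eqnarray}
L_0&=&\partial_a\ ,\qquad L_1=a\,\partial_a+\zeta\,\partial_\zeta\ ,\nonumber\\
L_2&=&a^2\partial_a+2a\zeta\,\partial_\zeta+\zeta\,\partial_b
\end{eqnarray}
satisfy $L_ky=y^k$ for $k=0,1,2$.

{\it The wave equation.} By Eqs. (\ref{dU}) and (\ref{dV}), axiom (A2) at
$n=y^{-1/2}$ reads $L_0U=L_1V$, and at $n=y^{1/2}$ it reads $L_1U=L_2V$. We
subtract $a$ times the first relation from the second and divide by $\zeta$.
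For $\zeta>0$ this gives the system
\begin{eqnarray}
\partial_aU&=&a\,\partial_aV+\zeta\,\partial_\zeta V\ ,\\
\partial_\zeta U&=&a\,\partial_\zeta V+\partial_bV\ .
\end{eqnarray}
Derivatives in the sense of distributions commute. Equating the two
expressions for $\partial_a\partial_\zeta U$ we obtain
\begin{equation}
\zeta\,\partial_\zeta^2V=\partial_a\partial_bV\ .
\end{equation}
Hence the continuous function
\begin{equation}
\psi=\partial_\zeta V=\tfrac12\,\Tr\big(w\,y^{-3/2}\Lambda[y^{-1/2}]\big)
\label{psi}
\end{equation}
obeys, for $\zeta>0$ and in the sense of distributions,
\begin{equation}
\partial_a\partial_b\psi-\partial_\zeta(\zeta\,\partial_\zeta\psi)=0\ .
\label{wave}
\end{equation}
Now put
\begin{equation}
a=t+x_3\ ,\quad b=t-x_3\ ,\quad\zeta=x_1^2+x_2^2\ .
\end{equation}
The region $a,b>0$, $0\leq\zeta<ab$ becomes exactly the light cone $C$. Off
the axis, $a$, $b$, $\zeta$ and the azimuth are smooth coordinates, and on
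functions independent of the azimuth
$\Box=4\partial_a\partial_b-4\partial_\zeta\,\zeta\,\partial_\zeta$. Thus Eq.
(\ref{wave}) is $\Box\psi=0$. On the axis $y=a\one$ is uniform, so $\psi=0$
there by Eqs. (\ref{zero}) and (\ref{psi}). Proposition 4 gives $\psi=0$ on
$C$, and therefore
\begin{equation}
V(a,b,\zeta)=V(a,b,0)=0\ ,\qquad0\leq\zeta<ab\ . \label{V0}
\end{equation}

{\it Every distribution is reached.} Given $n\in\Omega$, choose
$a>\max n^{-2}$, $b=1$ and
\begin{equation}
\zeta=a-\min n^{-2}\ ,\qquad\xi=\frac{\zeta}{a-n^{-2}}-1\ .
\end{equation}
Then $\xi\geq0$, $0<\zeta<ab$ and $y=n^{-2}$. Eq. (\ref{V0}) says that
$\Phi[n]=0$. This proves 1), and hence 2), in the classical cases.

{\it Quantum systems.} Fix an orthonormal basis and restrict $\Phi$ to the
distributions which are diagonal in it. The gradient of the restriction is the
diagonal part of $\Lambda$. It is a variational map of type (a) and obeys
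(A2), so the classical result gives 1). For 2), apply 1) to the difference of
the two maps. Its potential is constant on the distributions diagonal in any
given basis. All these sets contain $\one$, and together they cover $\Omega$.
So the potential is constant and the difference vanishes.

Finally, in 3) the map $n\mapsto f(n)$ is variational, obeys (A2) by
Proposition 5, and agrees with $\Lambda$ on the uniform distributions. By 2)
it equals $\Lambda$. This completes the proof.

\section{The unique self-dual entropy}

{\it Theorem 2:} Let $\alpha,\lambda>0$, $\kappa^2=1-\lambda^2$ and
$c=-\ln\alpha$. A generalized logarithm $\Lambda$, not identically zero, obeys
(A1) and (A2) if and only if $\Lambda=\Lambda_Z$ for some observable $Z\neq0$
and
\begin{equation}
\lambda\cosh\kappa c=1\ ,\qquad\lambda\,\frac{\sinh\kappa c}{\kappa}=1\ .
\label{cond}
\end{equation}
The entropy is then
\begin{equation}
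S[n]=-\kB\,\Tr\big(Z\,n\lnk n\big)\ . \label{SZ}
\end{equation}
Suppose in addition that (A3) holds, and that either $S$ is concave or
$\lambda\leq1$. Then $\kappa$ can be taken in $[0,1)$, the constants are those
of Eq. (\ref{const}), $\Lambda[n]=\lnk n$ and
\begin{equation}
S[n]=S_\kappa[n]=-\kB\,\Tr\frac{n^{1+\kappa}-n^{1-\kappa}}{2\kappa}\ .
\end{equation}

{\it Proof:} By (A1), $\Lambda$ is variational, with potential
$I[\alpha n]/\alpha\lambda$. Proposition 1 then gives
\begin{equation}
\frac{d}{ds}\big(s\,\Lambda[sn]\big)=\lambda\,\Lambda[sn/\alpha]\ . \label{ray}
\end{equation}
These are the only two consequences of (A1) used to obtain $\Lambda=\Lambda_Z$
and Eq. (\ref{cond}).

Take $n=\one$ and set $z(\theta)=\ell(e^\theta)$. Eq. (\ref{ray}) becomes
\begin{equation}
z(\theta)+z'(\theta)=\lambda\,z(\theta+c)\ , \label{plus}
\end{equation}
which shows in particular that $z$ is smooth. By Proposition 5, $z$ is odd, so
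the substitution $\theta\to-\theta$ yields
\begin{equation}
z(\theta)-z'(\theta)=\lambda\,z(\theta-c)\ . \label{minus}
\end{equation}
We apply $1+d/d\theta$ to Eq. (\ref{minus}) and use Eq. (\ref{plus}) on the
right side. The shifts cancel and leave $z-z''=\lambda^2z$, that is,
\begin{equation}
z''=\kappa^2z\ ,\qquad z(0)=0\ . \label{ode}
\end{equation}
Thus $z(\theta)=Z\sinh(\kappa\theta)/\kappa$ with $Z=z'(0)$, or
$\ell(s)=Z\lnk s$.

By Proposition 3, the variational map $\Lambda_Z$ obeys (A2) and has the same
values as $\Lambda$ on the uniform distributions. Theorem 1 gives
$\Lambda=\Lambda_Z$. In particular $Z\neq0$, and Eq. (\ref{SZ}) follows from
Eq. (\ref{IZ}). Inserting $z$ in Eq. (\ref{plus}) and comparing the
coefficients of $\sinh(\kappa\theta)/\kappa$ and $\cosh\kappa\theta$, we
obtain Eq. (\ref{cond}).

Conversely, Eq. (\ref{cond}) implies $(x\lnk x)'=\lambda\lnk(x/\alpha)$, and
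so $x\lnk x=\alpha\lambda\,\phi(x/\alpha)$. The information content of
$\Lambda_Z$ is therefore $\alpha\lambda\,\Tr(Z\phi(n/\alpha))$, whose gradient
is $\lambda\Lambda_Z[n/\alpha]$. This is (A1), while (A2) is Eq. (\ref{IZ}).

Axiom (A3) means $Z=\one$. If $\lambda>1$, then $\kappa=i\nu$ and $I[s\one]$
is a nonzero multiple of $s\sin(\nu\ln s)$. This function changes sign
infinitely often, so $S$ is not concave. If $\lambda\leq1$, then $\kappa$ is
real. Eq. (\ref{cond}) gives $\tanh\kappa c=\kappa$, or $c=1$ when $\kappa=0$,
which is Eq. (\ref{const}). This completes the proof.

The more general scaling law of refs. \cite{K05,K09} has a constant $\eta$
added to the right side of Eq. (\ref{A1}). It gives no further entropies.
Indeed $\Lambda$ is still variational, and the same steps lead to
$z''=\kappa^2z+(1-\lambda)\eta$. Since $z$ is odd, setting $\theta=0$ shows
that $(1-\lambda)\eta=0$. Thus Eq. (\ref{ode}) and the conclusion
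$\Lambda=\Lambda_Z$ are unchanged.

\section{Stability of the $\kappa$-entropy}

We now allow errors in both axioms. This is stability in the sense of Hyers
and Ulam \cite{HY}, which has been studied for other equations of information
theory \cite{GM}. It differs from Lesche stability \cite{KLS,K09}, where the
distribution is perturbed and the entropy is kept fixed. We assume here that
$\Lambda$ is variational. This is automatic for trace forms, and in general it
means that the equilibrium law defined by $\Lambda$ comes from some
variational principle.

{\it Theorem 3:} Let $\alpha>0$, $0<\lambda<1$ and
$\kappa=\sqrt{1-\lambda^2}$. Let $\Lambda$ be variational and let
$I[n]=\Tr(n\Lambda[n])$ have a continuous gradient. Suppose that, for some
finite $\varepsilon$, $\delta$ and all $n\in\Omega$,
\begin{eqnarray}
\big\|\nabla I[n]-\lambda\Lambda[n/\alpha]\big\|&\leq&\varepsilon\ ,
\label{e1}\\
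\big|\Tr\big(n\Lambda[n]+n\Lambda[1/n]\big)\big|&\leq&\delta\,\Tr n\ .
\label{e2}
\end{eqnarray}
Then $Z=\lim_{s\to0}\Lambda[s\one]/\lnk s$ exists, and for all $n\in\Omega$
\begin{eqnarray}
\big\|\Lambda[n]-\Lambda_Z[n]\big\|&\leq&\frac{\varepsilon}{1-\lambda}\ ,
\label{b1}\\
\big|I[n]-\Tr(Zn\lnk n)\big|&\leq&\frac{\varepsilon\,\Tr n}{1-\lambda}\ .
\label{b2}
\end{eqnarray}
If $\Lambda$ is unbounded, $\alpha$ has exactly the value in Eq.
(\ref{const}). For this $\alpha$ the constant $1/(1-\lambda)$ cannot be
lowered.

{\it Proof:} We first remove the scaling error by the usual contraction
argument. The map $r[n]=\nabla I[n]-\lambda\Lambda[n/\alpha]$ belongs to
${\cal B}$ and has norm at most $\varepsilon$. By Proposition 2, the right
side of
\begin{equation}
u[n]=\int_0^1\big(\lambda\,u[sn/\alpha]+r[sn]\big)\,ds
\end{equation}
is a contraction of ${\cal B}$ with constant $\lambda$. Its fixed point $u$
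has norm at most $\varepsilon/(1-\lambda)$ and satisfies
\begin{equation}
\frac{d}{ds}\big(s\,u[sn]\big)=\lambda\,u[sn/\alpha]+r[sn]\ .
\end{equation}
By Proposition 1, $\Lambda$ satisfies the same equation. Hence
$\tilde\Lambda=\Lambda-u$ is variational and obeys Eq. (\ref{ray}) exactly.

We next show that $\tilde\Lambda$ also obeys (A2) exactly. Fix $n$ and put
\begin{eqnarray}
z_+(\theta)&=&\Tr\big(n\,\tilde\Lambda[e^{\theta}n]\big)\ ,\nonumber\\
z_-(\theta)&=&\Tr\big(n\,\tilde\Lambda[e^{-\theta}/n]\big)\ .
\end{eqnarray}
By Eq. (\ref{ray}) these functions are smooth and $P_\pm z_\pm=0$, where
\begin{equation}
(P_\pm z)(\theta)=z(\theta)\pm z'(\theta)-\lambda\,z(\theta\pm c)\ .
\end{equation}
The operators $P_\pm$ commute, so $g=z_++z_-$ obeys $P_+P_-g=0$. Eq.
(\ref{e2}), applied to $e^\theta n$, gives
\begin{equation}
|g(\theta)|\leq\Big(\delta+\frac{2\varepsilon}{1-\lambda}\Big)\Tr n\ .
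\end{equation}
Thus $g$ is a tempered distribution, and its Fourier transform satisfies
\begin{equation}
\big|1+ik-\lambda e^{ikc}\big|^2\,\hat g(k)=0\ .
\end{equation}
The prefactor is smooth and at least $(1-\lambda)^2>0$. Hence $g=0$, and
$g(0)=0$ is (A2).

The proof of Theorem 2 now applies to $\tilde\Lambda$ and gives
$\tilde\Lambda=\Lambda_Z$, with Eq. (\ref{cond}) unless $Z=0$. Eqs. (\ref{b1})
and (\ref{b2}) follow from the bound on $u$. The formula for $Z$ holds because
$\lnk s\to-\infty$ as $s\to0$. If $Z=0$, then $\Lambda=u$ is bounded.

For the optimality take $\Lambda[n]=\lnk n+\varepsilon\one/(1-\lambda)$. Then
$r[n]=\varepsilon\one$, and Eq. (\ref{e2}) holds with
$\delta=2\varepsilon/(1-\lambda)$. At $n=\one$, Eqs. (\ref{b1}) and (\ref{b2})
are equalities for every $Z$. This completes the proof.

The bounds involve neither $\delta$, nor the number of levels, nor the
momentum cutoff. They also control the equilibrium state. If $Z=\one$, then
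$\nabla I[n]=\lambda\lnk(n/\alpha)+\lambda u[n/\alpha]+r[n]$, so every
solution of Eq. (\ref{maxent}) has the form
\begin{equation}
n=\alpha\expk\Big(\!-\frac{E-\mu+\Delta}{\lambda\kB T}\Big)\ ,\quad
\|\Delta\|\leq\frac{\varepsilon\,\kB T}{1-\lambda}\ .
\end{equation}
The errors act as a bounded shift of the energy. In the classical cases they
therefore change neither the exponent nor the amplitude of the power law which
$n$ approaches for large $E-\mu$.

{\it Proposition 6:} For $\lambda=1$ and $\alpha=1/e$, Eq. (\ref{b1}) cannot
hold with any finite right side, even for concave trace forms obeying (A2) and
(A3) and with arbitrarily small $\varepsilon>0$.

{\it Proof:} Let $0<\varepsilon\leq1/2$ and $\Lambda[n]=z(\ln n)$, with
$z(\theta)=\theta+\varepsilon\,\theta|\theta|$. This function is odd and
$z'(0)=1$. Since $z'$ has Lipschitz constant $2\varepsilon$, we have
$|z(\theta)+z'(\theta)-z(\theta+1)|\leq\varepsilon$, which is Eq. (\ref{e1}).
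The function $z+z'$ is increasing, so $S$ is concave. However,
$z(\ln s)\one-Z\ln s$ is unbounded for every $Z$.

\section{Meaning of the hypotheses}

{\it Properties that become consequences.} Theorem 2 applies to a single
system with a fixed set of levels. Permutation symmetry, unitary invariance
and the splitting of the entropy over disjoint sets of levels are all part of
its conclusion. If $\lambda\leq1$ is assumed, so are concavity and maximality.
Since $\Lambda[n]=\lnk n$, the deformed additivity and extensivity of ref.
\cite{K02} follow as well, and so does the link found there with the
composition of relativistic momenta.

For $\lambda=1$ the theorem characterizes the Shannon and von Neumann
entropies with no postulate on composite systems. Without (A3) one finds, for
positive $Z$, the weighted entropies of Belis and Guia\c{s}u \cite{BG} and
their quantum version \cite{SZ}.

{\it Self-duality is needed for the trace form.} In case (a) or (c), with
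$W\geq2$ and $0<\kappa<1$, let
\begin{equation}
H[n]=\big[\Tr(n-\bar n\one)^2\big]^{(1+\kappa)/2}\ ,\qquad\bar n=\Tr n/W\ .
\end{equation}
This functional is convex, of class $C^1$ and homogeneous of degree
$1+\kappa$. Its gradient vanishes on the uniform distributions. The logarithm
$\Lambda=\lnk n+\nabla H/(1+\kappa)$ gives $S=S_\kappa-\kB H$. It obeys (A3),
and it obeys (A1) because $\lambda\alpha^{-\kappa}=1+\kappa$. This entropy is
concave and symmetric. It equals $S_\kappa$ on the uniform distributions and
only there, so it is not of the form (\ref{trace}).

{\it Continuity of $\Lambda$ is needed.} In case (a), with $0<\kappa<1$, order
the occupations as $n_{(1)}\leq\dots\leq n_{(W)}$. Choose weights
$0<A_1<\dots<A_W$ and assign to the level of rank $k$ the logarithm
\begin{equation}
\frac{1}{2\kappa}\Big(A_k\,n_{(k)}^{\kappa}-A_{W+1-k}\,n_{(k)}^{-\kappa}\Big)\ .
\end{equation}
Rescaling preserves the ranks and inversion reverses them. Since
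$\lambda\alpha^{\mp\kappa}=1\pm\kappa$, axioms (A1) and (A2) hold wherever the
occupations are distinct. By the rearrangement inequality,
$\sum_kA_kn_{(k)}^{1+\kappa}$ is a maximum of convex functions and
$\sum_kA_{W+1-k}n_{(k)}^{1-\kappa}$ is a minimum of concave ones. The entropy
is therefore continuous, symmetric and concave. For $W\geq2$ it is not
differentiable where two occupations coincide, so it is not of the form
(\ref{SZ}). Imposing the axioms almost everywhere is thus not sufficient.

{\it Scope.} As in the earlier characterizations, the logarithm must be defined
on non-normalized distributions, because the axioms involve $n/\alpha$ and
$1/n$. We have treated strictly positive distributions on bounded momentum
regions and on finite-dimensional Hilbert spaces. Vanishing occupations are
covered if $S$ is continuous up to the boundary of $\Omega$. The Minkowski
space of Sect. IV is a space of parameters, and we attach no physical meaning
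to it. The axioms leave the value of $\kappa$ free.

\section{Conclusions}

We have solved the scaling and self-duality conditions in the class of all
entropy functionals with a continuous gradient, for classical and quantum
systems. The solutions are
\begin{equation}
S[n]=-\kB\,\Tr\big(Z\,n\lnk n\big)\ ,\qquad\kappa^2=1-\lambda^2\ ,\nonumber
\end{equation}
and normalization and concavity leave only $S_\kappa$ with $0\leq\kappa<1$.
The trace form, which was the starting point of refs.
\cite{K02,KLS,K05,K09,K24}, is obtained as a result. Its source is the
identity $\langle\Lambda[1/n]\rangle=-\langle\Lambda[n]\rangle$, which forces
every variational logarithm to be local.

For $0<\kappa<1$ the characterization withstands bounded errors in both
conditions, within the class of variational logarithms. The entropy per
particle then differs from an exact solution by at most
\begin{equation}
\frac{\kB\,\varepsilon}{1-\sqrt{1-\kappa^2}}\ ,\nonumber
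\end{equation}
and this bound is attained. The Boltzmann-Gibbs entropy is the only member of
the family for which the characterization is unstable.

\end{document}
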